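\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\T}{\mathcal T}
\newcommand{\Pol}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Exact Chebyshev Inequality for Sparse Fourier Sums\\ and Its Failure Near the Endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(t)=\sum_{j=1}^kv_je^{i\lambda_jt}$ with arbitrary real frequencies. We prove that
\[
 |g(x)|\le T_{k-1}(x)\,\|g\|_{L^\infty[-1,1]}\qquad\text{for all }x\ge1+Ck^{-1/100},
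\]
where $T_{k-1}$ is the Chebyshev polynomial. In the same range, the best extrapolation constant in every $L^p$ norm, $2\le p\le\infty$, equals the one for polynomials of degree less than $k$. Closer to the endpoint, Chebyshev's inequality is false. At $x=1+\delta$ it holds with the extra factor $O(\min\{\sqrt k,1+(k\delta)^{-1/2}\})$. For $\delta\ge k^{-O(1)}$ this factor has the right order, except for a possible $\sqrt{\log k}$ when $k^{-1-o(1)}\le\delta\le k^{-1}$. These results improve Zhang's bound $O(k)\,e^{4k\operatorname{arcosh}x}\|g\|_{L^2[-1,1]}$.
\end{abstract}

\section{Introduction}
Algorithms that learn a Fourier-sparse signal without a frequency gap need to know how fast the signal can grow after it leaves the sampling window \cite{CKPS,CP,CCSW}. Let $\T_k$ be the set of sums
\[
 g(t)=\sum_{j=1}^kv_je^{i\lambda_jt},\qquad v_j\in\C,\quad\lambda_j\in\R,
\]
let $\Pol_n$ be the polynomials of degree at most $n$, and write $\|\cdot\|_p$ for the norm of $L^p[-1,1]$. For $x=1+\delta\ge1$ put
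\[
 M_{k,p}(x):=\sup_{0\ne g\in\T_k}\frac{|g(x)|}{\|g\|_p},\qquad
 M^\circ_{k,p}(x):=\sup_{0\ne q\in\Pol_{k-1}}\frac{|q(x)|}{\|q\|_p}.
\]
Classically, $M^\circ_{k,\infty}(x)=T_{k-1}(x)$ and $M^\circ_{k,2}(x)^2=\sum_{m<k}(m+\frac12)P_m(x)^2$, where $P_m$ is the Legendre polynomial \cite{BE}. Every $q\in\Pol_{k-1}$ is the limit of the sums $q((e^{i\epsilon t}-1)/(i\epsilon))\in\T_k$, whose frequencies collide as $\epsilon\to0$. Hence $M_{k,p}\ge M^\circ_{k,p}$, and the question is:
\begin{center}
\emph{When are colliding frequencies the worst case for extrapolation?}
\end{center}

For real exponents, comparisons of this kind follow from Descartes' rule of signs \cite[Lemmas 12.8 and 12.9]{Erd}, which is unavailable here. Tur\'an's method gives $M_{k,\infty}(x)\le(e(x+1))^k$; see \cite[Lemma 12.2]{Erd}. Near the endpoint, Chen and Price \cite{CP} obtained $\operatorname{poly}(k)e^{O(k^2\delta\log k)}$ and suggested that the Chebyshev growth is the truth. Zhang \cite{Zh} confirmed this up to a constant in the exponent:
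\begin{equation}\label{eq:zhang}
 M_{k,2}(x)\le Ck\,e^{4k\operatorname{arcosh}x}\qquad(x\ge1).
\end{equation}
This also proved the uniform-norm growth conjecture of \cite{CCSW}. The paper \cite{Zh} asks whether $M_{k,2}=M^\circ_{k,2}$.

Our main result determines the constant exactly, for every $p\ge2$, outside a shrinking neighbourhood of the endpoint.

\begin{theorem}[Exact extrapolation bound]\label{thm:exact}
There is an absolute constant $C$ such that for all $k\ge1$, $2\le p\le\infty$ and $x\ge1+Ck^{-1/100}$,
\[
 M_{k,p}(x)=M^\circ_{k,p}(x).
\]
In particular, $|g(x)|\le T_{k-1}(x)\|g\|_\infty$ for all $g\in\T_k$ and all such $x$.
\end{theorem}

The next theorem covers every $x$. It improves both the exponent and the prefactor of \eqref{eq:zhang}.

\begin{theorem}[Bounds at every distance]\label{thm:order}
For all $k\ge1$ and $x=1+\delta\ge1$, with absolute constants,
\begin{align}
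 M_{k,2}(x)&\asymp\min\{k,\,1+\delta^{-1/2}\}\,T_{k-1}(x),\label{eq:two}\\
 M_{k,\infty}(x)&\le C\min\{\sqrt k,\,1+(k\delta)^{-1/2}\}\,T_{k-1}(x).\label{eq:infty}
\end{align}
\end{theorem}

The extra factor in \eqref{eq:infty} is bounded for $\delta\ge1/k$. Below that scale it is needed.

\begin{theorem}[Failure of Chebyshev's inequality]\label{thm:lower}
Let $A\ge2$, $\epsilon>0$, $k\ge2$ and $k^{-A}\le\delta\le k^{-1}$. Then \eqref{eq:infty} is sharp up to a factor $O_A(\sqrt{\log k})$. If $\delta\le k^{-1-\epsilon}$, it is sharp up to a factor $O_{A,\epsilon}(1)$. In particular,
\[
 \sup_{x\ge1}\frac{M_{k,\infty}(x)}{T_{k-1}(x)}\asymp\sqrt k.
\]
\end{theorem}

At $\delta=k^{-2}$ this gives $M_{k,p}\ge c\sqrt k$, while $M^\circ_{k,p}=O(k^{2/p})$ by the Nikolskii inequality for polynomials. So for every $p>4$, Theorem~\ref{thm:exact} needs some restriction on $x$. We have not optimized the exponent $1/100$. For $p=\infty$ we expect equality as soon as $\delta\ge C/k$, but in that full range we prove it only up to a constant factor. Likewise, we answer Zhang's question only in the range of Theorem~\ref{thm:exact}.

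\subsection{Technical overview}
The Laplace transforms of $g$ based at the two endpoints are rational functions, and they are related through the values of $g$ on $[-1,1]$. A maximum principle bounds both by the exponential of an explicit potential, with one term for each frequency. This yields the Chebyshev rate up to a power of $k$, together with a gain when the frequencies are spread out. Near the endpoint, we remove the power of $k$ by using the maximum principle again outside a large disc.

Farther out, the gain shows that a sum which competes with polynomials has almost all of its frequencies in one cluster. We remove that cluster with a product of Volterra operators. On the top Chebyshev coefficients, this product acts as multiplication by a function of modulus at most one, while it increases the value at $x$. The few distant frequencies hardly affect those coefficients. This produces a polynomial that extrapolates better than $g$.

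For the lower bound, we take a polynomial concentrated within $O(\delta)$ of the endpoint and cancel it on $[-1,1]$ with $O(\delta^{-1/2})$ additional frequencies.

\subsection*{Organization.}
Section~\ref{sec:prelim} fixes notation and states the results we cite. Section~\ref{sec:laplace} bounds the Laplace transform and treats $\delta\le k^{-1/100}$. Section~\ref{sec:exact} treats larger $\delta$ and completes Theorems~\ref{thm:exact} and~\ref{thm:order}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Notation.}
The letters $C,c$ denote positive absolute constants, and ``$k$ large'' means larger than an absolute constant. We write
\[
 x=1+\delta=\cosh\xi,\qquad\kappa:=k/\sinh\xi,\qquad s_j:=i\lambda_j.
\]
For $\delta\le1$ we have $\sqrt\delta\le\xi\le\sqrt{2\delta}$. We always list exactly $k$ distinct frequencies, allowing zero coefficients. Multiplying $g$ by $e^{-iyt}$ translates the frequencies and does not change $|g|$. The Fourier transform on $\R$ is $\F a(\lambda)=\int a(t)e^{-i\lambda t}dt$.

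\paragraph{Cited results.}
\begin{fact}[{\cite[Lemma 3.3 and the proof of Proposition 3.7]{Zh}}]\label{f:energy}
For $g\in\T_k$, let $\mathcal E:=\int_{-\infty}^1e^{4k(t-1)}|g|^2dt$. Then $\mathcal E\le2\int_{-1}^1e^{4k(t-1)}|g|^2dt$ and $|g(x)|\le2ke^{4k\sqrt\delta}\mathcal E^{1/2}$.
\end{fact}

\begin{fact}[{\cite[Theorem 2.3]{Erd}}]\label{f:nik}
For $g\in\T_k$, $\|g\|_\infty\le Ck\|g\|_2$.
\end{fact}

\begin{fact}[Small power sums]\label{f:power}
For all positive integers $J,L$ there are unimodular $z_1,\dots,z_J$ with $|\sum_iz_i^l|\le\sqrt{6J\log(L+1)}$ for $1\le l\le L$ \cite{ER}. If $J$ is a prime power and $d\ge2$ is an integer, there are unimodular $z_1,\dots,z_J$ with $|\sum_iz_i^l|\le(d-1)\sqrt J$ for $1\le l\le J^d-2$ (\cite[Lemma 1]{And}, which rests on \cite{Katz}).
\end{fact}

\paragraph{Polynomials.}
For $q\in\Pol_n$ we use Bernstein's bound $|q(\cos\theta)|\le e^{n|\Im\theta|}\|q\|_\infty$ and the quantity
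\[
 [q]_x:=\sum_l|q^{(l)}(1)|\,\delta^l/l!.
\]

\begin{lemma}\label{lem:poly}
Let $2\le p\le\infty$ and $q\in\Pol_n$. Then $[T_n]_x=T_n(x)$, and
\[
 [q]_x\le M^\circ_{n+1,p}(x)\|q\|_p,\qquad
 \tfrac13e^{n\xi}\le M^\circ_{n+1,p}(x)\le x^{-1}M^\circ_{n+2,p}(x).
\]
Moreover, $M^\circ_{k,2}(x)$ has the order stated in \eqref{eq:two}.
\end{lemma}
\begin{proof}
All derivatives of $T_n$ at $1$ are nonnegative. If $q=a\prod(t-z_j)$, put $q^\sharp=|a|\prod(t-1+|1-z_j|)$. Then $[q]_x\le q^\sharp(x)$, and $|q^\sharp|\le|q|$ on $[-1,1]$. The next two bounds follow by testing with $T_n$ and by multiplying by $t$. Finally, Laplace's formula
\[
 P_m(x)=\frac{e^{m\xi}}\pi\int_0^\pi\bigl(1-(1-e^{-2\xi})\sin^2\tfrac\phi2\bigr)^md\phi
\]
gives $P_m(x)\asymp e^{m\xi}(1+m\tanh\xi)^{-1/2}$. Summing gives $M^\circ_{k,2}(x)\asymp\min\{k,\coth\xi\}e^{(k-1)\xi}$.
\end{proof}

\section{Extrapolation through the Laplace transform}\label{sec:laplace}
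Fix $g\in\T_k$ and $\delta>0$, and define
\[
 R_\pm(s):=\sum_j\frac{v_je^{\pm s_j}}{s-s_j},\qquad F(s):=\int_0^2g(1-r)e^{sr}dr.
\]
Then $R_+$ is the Laplace transform of $r\mapsto g(1+r)$, and direct integration gives
\begin{equation}\label{eq:link}
 R_+(s)=e^{2s}R_-(s)-F(s).
\end{equation}

\subsection{A maximum principle}
For $\Re w>0$ let $\Phi(w):=\operatorname{arsinh}(1/w)+w-\sqrt{1+w^2}$. This function comes from Debye's asymptotics for Bessel functions, which describe the case of colliding frequencies. Extend $V_1:=\Re\Phi$ continuously to $\C\setminus\{0\}$ by $V_1(-\bar w)=V_1(w)$. We have $\Phi(\infty)=0$, $\Phi'=1-\sqrt{1+w^{-2}}$ and $|w\Phi'(w)|\le1$. It follows that $V_1(iy)=\int_{|y|}^\infty\sqrt{(\tau^{-2}-1)_+}\,d\tau$ and
\begin{equation}\label{eq:V1}
 1\le e^{V_1(w)}\le C(1+1/|w|).
\end{equation}
On each side of the imaginary axis, the normal derivative of $V_1$ is $b_1(y):=1-\sqrt{(1-y^{-2})_+}$, and $0\le b_1(y)\le\min\{1,y^{-2}\}$. Put
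\[
 V(s):=\sum_jV_1\Bigl(\frac{s-s_j}k\Bigr),\qquad b(y):=\frac1k\sum_jb_1\Bigl(\frac{y-\lambda_j}k\Bigr)\le1.
\]
Then $\Delta V$ is the measure $2b(y)\,dy$ on the imaginary axis, minus a mass $2\pi$ at each $s_j$. We measure the spread of the frequencies by
\[
 d(y):=\frac{|y|}{\sqrt{\kappa^2+y^2}},\qquad\Gamma(y):=\sum_jd(y-\lambda_j)^2.
\]
The function $d$ is subadditive, since it is concave and increasing in $|y|$.

\begin{lemma}\label{lem:V}
For real $y$, $\ \kappa\delta+V(\kappa+iy)\le k\xi-\frac12\Gamma(y)\tanh\xi$.
\end{lemma}
\begin{proof}
For $a=1/\sinh\xi$ we have $a\delta+V_1(a)=\xi$. For $w=a+iy$ with $y>0$,
\[
 -\partial_yV_1=-\Im\sqrt{1+w^{-2}}=\frac{ay}{|w|^4\Re\sqrt{1+w^{-2}}}\ge\frac{ay}{|w|^4\sqrt{1+a^{-2}}}.
\]
Hence $V_1(a)-V_1(a+iy)\ge\frac12\tanh\xi\cdot y^2/(a^2+y^2)$. Rescale and sum over $j$.
\end{proof}

\begin{lemma}\label{lem:max}
If $\pm\Re s\ge0$, then $|R_\pm(s)|\le Ck\,e^{V(s)}\|g\|_1$.
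\end{lemma}
\begin{proof}
Let $\eta=1/(k+1)$ and $\widetilde V(s)=\sum_jV_1(\eta(s-s_j))$. Since $|w\Phi'|\le1$, we have $|\widetilde V-V|\le1$. The density of $\Delta\widetilde V$ on the imaginary axis is at most $2(1-\eta)$. Therefore the functions
\[
 W_\pm(s):=|R_\pm(s)|\exp\bigl((1-\eta)(|\Re s|\mp\Re s)-\widetilde V(s)\bigr)
\]
are continuous and have subharmonic logarithms on $\C$; the poles cancel. They tend to zero at infinity in the half-planes $\pm\Re s\ge-1$. So their suprema $K_\pm$ on these half-planes are attained on the boundary lines. On $\Re s=-1$, \eqref{eq:link} gives $W_+\le e^{-2\eta}W_-+e^2\|g\|_1$, and the symmetric bound holds on $\Re s=1$. Thus $K_\pm\le e^{-2\eta}K_\mp+e^2\|g\|_1$, and $K_\pm\le Ck\|g\|_1$.
\end{proof}

To invert the transform we use, for real $\alpha\ne0$,
\[
 Q_\alpha(s):=1-\prod_j\frac{s-s_j}{s-s_j+\alpha}.
\]
The product is the Blaschke product that underlies the argument of \cite{Zh}. We have $Q_\alpha(s_j)=1$ and $Q_\alpha(s)\sim k\alpha/s$ at infinity. On the line $\Re s=-\alpha/2$ the product is unimodular, so $|Q_\alpha|^2=2\Re Q_\alpha$. Closing the contour on the side without poles, we get on that line
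\begin{equation}\label{eq:Q}
 |Q_\alpha|\le2,\qquad\int|Q_\alpha|^2\,|ds|=2\pi k|\alpha|.
\end{equation}

\begin{proposition}[Chebyshev rate with stability]\label{prop:rough}
For every $x>1$,
\[
 \frac{|g(x)|}{\|g\|_1}\le Ck^2\kappa\sup_ye^{\kappa\delta+V(\kappa+iy)}
 \le Ck^3\coth\xi\,\exp\Bigl((k-1)\xi-\tfrac12\tanh\xi\,\min_y\Gamma(y)\Bigr).
\]
\end{proposition}
\begin{proof}
By the residue theorem, $g(x)=\frac1{2\pi i}\int_{\Re s=\kappa}e^{s\delta}R_+Q_{-2\kappa}^2\,ds$. Apply \eqref{eq:Q}, the two lemmas, and $\kappa e^\xi\le2k\coth\xi$.
\end{proof}

\subsection{The inner regime $\delta\le k^{-1/100}$}
Put
\[
 \ell:=\delta+\frac1k,\qquad N^2:=\int_{-1}^1\frac{|g(t)|^2\,dt}{(1+(1-t)/\ell)^2}.
\]
Then $\|g\|_1\le CkN$, and $\mathcal E\le CN^2$ by Fact~\ref{f:energy}.

\begin{lemma}\label{lem:disc}
Let $k$ be large and $k^{-2}\le\delta\le k^{-1/100}$. For real $y$,
\[
 |R_+(\kappa+iy)|\le C\kappa^{-1/2}N\exp\bigl(V(\kappa+iy)+\tfrac14\xi\,\Gamma(y)\bigr).
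\]
\end{lemma}
\begin{proof}
Translating the frequencies, we may take $y=0$. Note that $k\log k\le\kappa\le k^2$. Let $\gamma=2\log k$ and $\rho=K\kappa^2\ell\ge\kappa$, where $K$ is a large absolute constant. Let $\Omega=\{|s+\gamma+\rho|>\rho\}$, with Green function $G$ and harmonic measure $\omega$ at $\kappa$. The function $U=\log|R_+|-V$ is bounded above and satisfies $\Delta U\ge-2b(y)\,dy$. Hence
\begin{equation}\label{eq:green}
 U(\kappa)\le\int_{\partial\Omega}U\,d\omega+\frac1\pi\int G(\kappa,iy)\,b(y)\,dy.
\end{equation}

The formula for the Green function of the exterior of a disc gives
\[
 G(\kappa,iy)=\frac12\log\Bigl(1+\frac{(\kappa+\gamma)(\kappa+\gamma+2\rho)(y^2+\gamma^2+2\gamma\rho)}{\rho^2(\kappa^2+y^2)}\Bigr)
 \le\frac{4\kappa}\rho d(y)^2+\frac{12\gamma}\kappa.
\]
Also $\int b\le4k$ and, by subadditivity, $\int d^2b\le8\Gamma(0)+2\pi k^2/\kappa$. The last term of \eqref{eq:green} is therefore at most $C(\kappa\Gamma(0)/\rho+k^2/\rho+\gamma k/\kappa)$. For large $K$ this is at most $\frac14\xi\Gamma(0)+C$.

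On $\partial\Omega$, \eqref{eq:link} and Lemma~\ref{lem:max} give
\[
 e^U\le|F|+Cke^{-2\gamma}\|g\|_1\le|F|+C\kappa^{-1/2}N.
\]
Parametrize the circle by arc length $\tau\in[-\pi\rho,\pi\rho]$ from its rightmost point. Then $d\omega\le C\kappa\,d\tau/(\kappa^2+\tau^2)$. For $j\in\mathbb Z$, the arcs $2^j\kappa\le|\tau|\le2^{j+1}\kappa$ lie in the half-plane $\Re s\le-c4^j/\ell$. Arc length on a circle is a Carleson measure with an absolute constant. So Carleson's embedding theorem and Plancherel's theorem in that half-plane bound $\int|F|^2d\tau$ over these arcs by
\[
 C\int_0^2|g(1-r)|^2e^{-c4^jr/\ell}dr\le C\max\{1,16^{-j}\}N^2.
\]
With $\chi=\min\{1,|\tau|/\kappa\}^6$, summation over $j$ gives $\int e^{2U}\chi\,d\omega\le CN^2/\kappa$. Since $\int\log\chi\,d\omega\ge-C$, Jensen's inequality gives $\int U\,d\omega\le\log(\kappa^{-1/2}N)+C$.
\end{proof}

\begin{proposition}[Extrapolation near the endpoint]\label{prop:inner}
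If $k$ is large and $\delta\le k^{-1/100}$, then $|g(x)|\le C\min\{k,\delta^{-1/2}\}\,T_{k-1}(x)\,N$.
\end{proposition}
\begin{proof}
For $\delta\le k^{-2}$ use Fact~\ref{f:energy}. Otherwise $u:=k\xi\ge1$. The function $Q=Q_{4k}$ is the Laplace transform of a function $a$ on $[0,\infty)$, and $\int|a|^2e^{4kr}dr=4k^2$ by \eqref{eq:Q}. Since $Q(s_j)=1$, we have $g=a*g$ on $\R$. Let $g_+=g\mathbf 1_{t>1}$ and $f=\mathbf 1_{t>1}\cdot(a*(g-g_+))$. Then $g_+=a*g_++f$, and $|f|\le2k\mathcal E^{1/2}$ by Cauchy--Schwarz. Iterating once gives $g_+=a*a*g_++a*f+f$. Lemmas~\ref{lem:V} and~\ref{lem:disc} now yield
\[
 |g(x)|\le C\kappa^{-1/2}Ne^u\int|Q(\kappa+iy)|^2e^{-\xi\Gamma(y)/5}dy+Ck(1+k\sqrt\delta)N.
\]
If $y_*$ minimizes $\Gamma$, then $k\,d(y-y_*)^2\le2\Gamma(y)+2\Gamma(y_*)\le4\Gamma(y)$. On $\Re s=\kappa$ we still have $|Q|\le2$ and $\int|Q|^2\le8\pi k^2\le C\kappa u$. Splitting at $|y-y_*|=\kappa$, we bound the integral by $C\kappa u^{-1/2}+C\kappa ue^{-u/40}$. Thus $|g(x)|\le CNe^u\sqrt{\kappa/u}+CkuN\le CNe^u/\xi$.
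\end{proof}

\section{The exact bound in the outer regime}\label{sec:exact}
\begin{proposition}\label{prop:outer}
If $k$ is large, $\delta\ge k^{-1/100}$ and $2\le p\le\infty$, then $M_{k,p}(x)=M^\circ_{k,p}(x)$.
\end{proposition}

We argue by contradiction, assuming that $\|g\|_p=1$ and $|g(x)|\ge M^\circ_{k,p}(x)$. Set
\[
 Y:=k^{1/200},\qquad Z:=Y^4,\qquad L:=\lceil Y^{19}\rceil,
\]
so that $\delta\ge Y^{-2}$ and $\xi\ge1/Y$. We identify a function $f$ on $[-1,1]$ with the even function $f(\cos\theta)$. Its Fourier coefficients are $\wh f(r)$, and $\|f\|_*:=\frac1{2\pi}\int_{-\pi}^\pi|f(\cos\theta)|\,d\theta$. Use Fact~\ref{f:nik} where $|\sin\theta|\le1/k$, and Cauchy--Schwarz elsewhere. This gives $\|g\|_*\le C\sqrt{\log k}\le\log k$.

\subsection{Almost all frequencies collide}
Proposition~\ref{prop:rough} gives $\min\Gamma\le CY\log k$. Put $R=\min\{1.1k,40\kappa\}$, so that $\kappa/R\le CY$. Then the minimum over $y$ of $\sum_j\min\{1,(\lambda_j-y)^2/R^2\}$ is at most $CY^3\log k$. Translate so that it is attained at $y=0$.

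Call a frequency \emph{central} if $|\lambda_j|\le R$, \emph{intermediate} if $R<|\lambda_j|\le1.1k$, and \emph{far} otherwise. The central frequencies sum to zero, since otherwise moving $y$ to their mean would lower the minimum. Let $m'$ and $m$ count the intermediate and far frequencies, and put
\[
 S:=k^{-2}\sum_{\text{central}}\lambda_j^2,\qquad n:=k-1-m,\qquad B:=4^{m'},\qquad\eps:=\min\{1,S+m+m'\}>0.
\]
Then
\begin{equation}\label{eq:few}
 S+m+m'\le Z,\qquad k^2S/\kappa^2\le Z.
\end{equation}
If $\eps<1$, then $m=m'=0$ and $\eps=S$. We will find a gain of order $\eps Y^{-4}$ and keep the relative errors of order
\[
 \eta:=\eps Y^{-5}\log k.
\]

Define $\Pi(y):=\prod_{|\lambda_j|\le1.1k}(1-\lambda_jy)=\sum_le_ly^l$. For real $w$ we have $|1-w|e^w\le e^{-w^2/5}$ when $|w|\le1.12$, and $(1-w)e^w\ge e^{-w^2}$ when $|w|\le1/2$. Apply these to the central factors, and bound each intermediate factor directly. For real $y,y'$ this gives
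\begin{equation}\label{eq:ratio}
 |\Pi(y)|\le B\,|\Pi(y')|\quad\text{and}\quad|\Pi(y)|\le B\qquad\text{if }3|y'|\le|y|\le1.01/k.
\end{equation}
For complex $w$ we have $|(1-w)e^w|\le e^{|w|^2/2}$, so the central product has modulus at most $e^{Sk^2|y|^2/2}$. Since $e_1=0$ when $\eps<1$, the Schwarz lemma on the disc of radius $|y|/\sqrt S$ gives
\begin{equation}\label{eq:small}
 |\Pi(y)-1|\le\eps(1+e^{k^2|y|^2/2})\qquad(\eps<1,\ y\in\C).
\end{equation}
Hence in all cases
\begin{equation}\label{eq:entire}
 |\Pi(y)-1|\le\eps\exp\bigl(CZ(1+k^2|y|^2)\bigr)\qquad(y\in\C).
\end{equation}

\subsection{Removing the cluster}
Let $(If)(t):=i\int_1^tf$ and $\tilde g:=\Pi(I)g$. The Laplace transform of $\tilde g(1+\cdot)$ is $\Theta R_+$, where $\Theta(s):=\Pi(i/s)$. It has a pole of order at most $n+1$ at $0$, and its other poles are at far frequencies. Thus
\[
 \tilde g=q+h,
\]
where $q\in\Pol_n$ and $h$ uses only the far frequencies. In particular, $h=0$ unless $\eps=1$. On Fourier coefficients with $r\ne0$, the operator $I$ acts as the matrix $\mathcal J$:
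\begin{equation}\label{eq:J}
 \wh{If}(r)=(\mathcal J\wh f)(r):=\frac{i\bigl(\wh f(r-1)-\wh f(r+1)\bigr)}{2r}=-\frac1r\,\wh{f\sin\theta}(r).
\end{equation}
This suggests the multipliers $\sigma_r(\theta):=\Pi(-\sin\theta/r)$.

\begin{lemma}\label{lem:symbol}
\begin{enumerate}
\item[(a)] $\|\tilde g-g\|_\infty\le\eps e^{k^{3/4}}$, and $|\wh{\tilde g}(r)-\wh g(r)|\le\eps e^{CZ}$ for $r\ge k/2$.
\item[(b)] If $r,r_0\ge0.995k$ and $|r-r_0|\le3L$, then $|\wh{\tilde g}(r)-\wh{\sigma_{r_0}g}(r)|\le\eps BY^{38}/r$.
\item[(c)] There is a function $w$ with $w-h\in\Pol_n$ and $\|w\|_*\le BY^9$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $l\ge1$. We have $\|I^lg\|_\infty\le2^l/(l-1)!$. Cauchy's estimate on $|y|=k^{-2/3}$ in \eqref{eq:entire} gives $|e_l|\le\eps k^{2l/3}e^{CZk^{2/3}}$, and the first bound follows.

Next, $|\wh{I^lg}(r)|\le(C_1/r)^l\log k$ for some absolute $C_1\ge2$: use \eqref{eq:J} if $l\le r/2$, and the uniform bound otherwise. Cauchy's estimate on $|y|=4C_1/k$ gives $|e_l|\le\eps e^{CZ}(k/4C_1)^l$. So $|e_l\wh{I^lg}(r)|\le\eps e^{CZ}(k/4r)^l$, which proves the second bound.

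(b) Let $\Pi_D$ be the Taylor polynomial of $\Pi$ of degree $D=\lceil C_2Z\rceil$, with $C_2$ large. By the last two estimates, replacing $\Pi$ by $\Pi_D$ changes both terms by $O(\eps/r)$. Put $Q(y)=\Pi_D(y/r_0)-1$. By \eqref{eq:ratio} and \eqref{eq:small}, $|Q|\le C\eps B$ on $[-1,1]$. By Bernstein's bound, the same holds within distance $D^{-2}$ of this interval.

Only indices in $[r-D,r+D]$ now matter. Compressed to these indices, $r_0\mathcal J=\mathcal S+E$, where $\mathcal S$ is the compression of multiplication by $-\sin\theta$ and $\|E\|\le CL/r$. The matrix $\mathcal S$ is self-adjoint with norm at most $1$. Integrating the resolvent identity along the curve at distance $D^{-2}$ from $[-1,1]$ gives
\[
 \|Q(\mathcal S+E)-Q(\mathcal S)\|\le C\eps BD^4L/r.
\]
The relevant part of $\wh g$ has $\ell^2$ norm at most $C\sqrt D\log k$. This proves (b).

(c) Let $\chi$ be even, zero on $[0,0.995k]$, one on $[0.999k,\infty)$, and linear in between. Define $\wh w=\chi\wh{\tilde g}$, so that $w-h\in\Pol_n$. Write $\Pi_D(-y\sin\theta/k)=\sum_{|j|\le D}c_j(y)e^{ij\theta}$. Each $c_j\in\Pol_D$ is bounded by $2B$ on $[-1.01,1.01]$, so $|c_j'|\le CBD$ on $[-1.006,1.006]$. By (b) and evenness,
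\[
 \wh w(r)=\sum_j\chi(r)c_j(k/r)\,\wh g(r-j)+O\bigl(BY^{38}/(k+|r|)\bigr).
\]
The error has $\ell^2$ norm at most $B$. The sequence $\mu_j(r)=\chi(r)c_j(k/r)-c_j(0)$ has $\ell^2$ norm $O(BD\sqrt k)$, and its first difference has $\ell^2$ norm $O(BD/\sqrt k)$. Cauchy--Schwarz on $|\theta|\le1/k$ and on $|\theta|>1/k$ shows that $\sum_r\mu_j(r)e^{ir\theta}$ has $L^1$ norm $O(BD)$. Hence $\|w\|_*\le CBD^2\log k\le BY^9$.
\end{proof}

\subsection{The far frequencies}
The product kernel in the next proof follows an idea of Hal\'asz; see \cite{Hal,Kos}.

\begin{lemma}\label{lem:far}
Suppose that $m\ge1$ and $w=h+q_0$ with $q_0\in\Pol_n$. Then $|\wh h(r)|\le e^{Y^5}\|w\|_*$ for all $r$, and
\[
 |\wh h(r)|\le Y^{-54}\|w\|_*\qquad\text{for }r\ge n-\sqrt k.
\]
\end{lemma}
\begin{proof}
Normalize $\|w\|_*=1$, and let $\lambda_1,\dots,\lambda_m$ be the far frequencies.

\smallskip\noindent\textbf{Step 1: A rough bound.}
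Multiply the term of $h$ with frequency $\lambda$ by $\prod_{i\le j}(1/\lambda-1/\lambda_i)$, and let $y_j$ be the Fourier coefficient sequence of the resulting sum. Then $y_0=\wh h$, $y_m=0$, and $y_j=(\mathcal J-1/\lambda_j)y_{j-1}$ at indices $r\ge1$. By induction $|y_j(r)|\le1$ for $r>n+j$, hence for $r\ge k$. The sequence $z_r=i^{-r}y_{j-1}(r)$ satisfies
\[
 z_{r-1}-2(r/\lambda_j)z_r+z_{r+1}=2ri^{-r}y_j(r).
\]
The homogeneous step at $r$ preserves the form $|z|^2+|z'|^2-2(r/\lambda_j)\Re(z\overline{z'})$ of two consecutive terms. For $r\le k$ these forms are uniformly positive definite, and they change by $O(1/k)$ per step. So all products of transfer matrices are bounded. Solving backwards from $r=k$ gives $\sup|y_{j-1}|\le C(1+k^2\sup|y_j|)$. Therefore $|\wh h|\le(Ck^2)^m$, and both $|\wh h|$ and $\|q_0\|_\infty$ are at most $e^{Y^5}$.

\smallskip\noindent\textbf{Step 2: A kernel that reproduces $h$.}
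Let $\alpha=40m^2$, and let $\rho_0$ be the probability density on $[0,1/(40m)]$ proportional to $e^{-\alpha\tau}$. Let $\rho_1$ be the density of a sum of $K=\lceil k^{3/4}\rceil$ independent uniform variables on $[120/k,240/k]$. It is supported in $[\tau_0,2\tau_0]$, where $\tau_0=120K/k\asymp k^{-1/4}$. We have
\[
 \F\rho_0(\lambda)=\frac{\alpha\,(1+O(e^{-m}))}{\alpha+i\lambda},\qquad
 |1-\F\rho_1(\lambda)|\le2\tau_0|\lambda|,\qquad|\F\rho_1(\lambda)|\le\min\Bigl\{1,\frac k{|\lambda|}\Bigr\}.
\]
Since $\alpha\tau_0\le1/m$, the density $\rho=\rho_0*\rho_1$ satisfies $|1-\F\rho|\le1+C/m$ and $\int|\F\rho|\le Cm^2\log k$. Define $a$ by
\[
 1-\F a(\lambda)=\prod_{j\le m}\bigl(1-\F\rho(\lambda-\lambda_j)\bigr).
\]
Then $a*h=h$ and $\int|\F a|\le Cm^3\log k$. Expanding the product writes $a$ as a signed sum of fewer than $2^m$ convolutions of modulated copies of $\rho$, each supported in $[\tau_0,1/20]$.

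By the symmetry $t\mapsto-t$, it suffices to estimate
\[
 \int_0^{\pi/2}h(\cos\theta)\cos r\theta\,d\theta,\qquad\text{where }h=a*w-q_1,\quad q_1:=a*q_0.
\]
Only values of $w$ on $[-1,1]$ occur here. Van der Corput's lemma for derivatives of order at most three gives $|\int_0^{\pi/2}e^{i\lambda\cos\theta}\cos r\theta\,d\theta|\le Cr^{-1/3}$ for all real $\lambda$. By Fourier inversion, $a*w$ contributes at most $Ck^{-1/3}m^3\log k=o(Y^{-54})$.

\smallskip\noindent\textbf{Step 3: The polynomial term.}
The contribution of $q_1$ is $\frac12\int_{-\pi/2}^{\pi/2}q_1(\cos\theta)e^{ir\theta}d\theta$. Move the path to the other three sides of the rectangle of height $y=k^{-1/2}$. Write $t=\cos\theta=X+iX'$ and $G(t)=|\Im\theta|$. We show that the integrand is $O(e^{-ck^{1/4}})$ on the new path, which finishes the proof.

Suppose first that $X\le1/10$. Each term of $a*q_0(t)$ is bounded by the supremum of $|\int\rho_1\phi|$, where $\phi(\tau)=e^{i\lambda\tau}q_0(t'-\tau)$, $\lambda$ is far, and $t'\in t-[0,1/20]$. In the strip $|\Re z|\le1/4$ we have $G(z)\le1.05|\Im z|$. So for $\tau\in[\tau_0,2\tau_0]$ and $v\ge0$,
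\[
 |\phi(\tau+iv\operatorname{sgn}\lambda)|\le e^{4\sqrt k}e^{-kv/20}.
\]
Integrating $K$ times from infinity in that direction gives a $K$-th primitive of $\phi$ bounded by $e^{4\sqrt k}(20/k)^K$. Now $\int\rho_1\phi$ is $(k/120)^K$ times a $K$-th difference of this primitive. Hence $|q_1(t)|\le2^me^{4\sqrt k}3^{-K}$.

If $X>1/10$, then $\theta$ is on the top side. For $\tau\in[\tau_0,1/20]$ put $y'=G(t-\tau)$. If $X'=0$, then $y'=0$. Otherwise, the equations of the two ellipses give
\[
 \frac{X'^2}{\sinh^2y'}\ge1-(X-\tau)^2\ge1-X^2+\frac\tau{10}\ge\frac{X'^2}{\sinh^2y}+\frac\tau{20}\ge\Bigl(1+\frac\tau{20}\Bigr)\frac{X'^2}{\sinh^2y}.
\]
Thus $y'\le y(1-c\tau_0)$, and $|q_1(t)e^{ir\theta}|\le2^m\exp(Y^5+(n-r)y-cny\tau_0)=O(e^{-ck^{1/4}})$.
\end{proof}

\subsection{Transfer to a polynomial}
Lemmas~\ref{lem:symbol} and~\ref{lem:far} show that, for odd $a\ge1$,
\begin{equation}\label{eq:harm}
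 \wh{\sigma_{an}g}(r)=\wh q(r)+O(\eps BY^{-45})\qquad(|r-an|\le3L).
\end{equation}
They also give
\begin{equation}\label{eq:low}
 |\wh q(r)-\wh g(r)|\le2\eps e^{k^{3/4}}\ \text{ for all }r,\qquad
 |\wh q(r)-\wh g(r)|\le\eps e^{Y^6}\ \text{ for }r\ge k/2.
\end{equation}
The polynomial $q$ may have a large norm. The next proof finds a polynomial of controlled norm with almost the same top coefficients.

\begin{lemma}\label{lem:transfer}
$[q]_x\le B^2(1+C\eta)\,M^\circ_{n+1,p}(x)$.
\end{lemma}
\begin{proof}
We construct an even function $g^*$ such that
\begin{enumerate}
\item[(i)] $\|g^*\|_p\le B(1+C\eta)$;
\item[(ii)] $\sum_{r>n}|\wh{g^*}(r)|\le CB^2\eta$;
\item[(iii)] $|\wh{g^*}(n-j)-\wh q(n-j)|\le CB\eta\,(Y^{-1}+jY^{-2})$ for $0\le j\le L$;
\item[(iv)] $|\wh{g^*}(r)-\wh g(r)|\le C\eps B\log k$ for all $r$.
\end{enumerate}
Let $q^*\in\Pol_n$ be the Fourier partial sum of $g^*$. By (i) and (ii), $\|q^*\|_p\le B^2(1+C\eta)$. By (iii), (iv), \eqref{eq:low} and $\xi\ge1/Y$,
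\[
 [q-q^*]_x\le2\sum_{r=0}^n|\wh q(r)-\wh{g^*}(r)|\,e^{r\xi}\le CB\eta\,e^{n\xi}.
\]
The claim then follows from Lemma~\ref{lem:poly}.

Let $\vartheta=\pi/(2n)$. For a smooth periodic function $\tau$ with even and odd parts $\tau_e,\tau_o$, define
\[
 \mathcal A_\tau f:=\tau_ef+\frac{(\tau_of)(\cdot+\vartheta)-(\tau_of)(\cdot-\vartheta)}{2i}.
\]
This operator preserves even functions. With $\check\tau(\theta)=\tau(-\theta)$,
\begin{equation}\label{eq:A}
 \wh{\mathcal A_\tau f}(r)=\frac{1+\sin r\vartheta}2\,\wh{\tau f}(r)+\frac{1-\sin r\vartheta}2\,\wh{\check\tau f}(r).
\end{equation}
We take $g^*=\nu*\mathcal A_\tau g$ for an even measure $\nu$ on $[-\pi,\pi]$ of total variation at most $1$. Put $\tau^+=|\tau_e|+|\tau_o|$. Since $|dt|=|\sin\theta|\,d\theta$, the norms of $f\mapsto\nu*\mathcal A_\tau f$ on $L^\infty[-1,1]$ and $L^1[-1,1]$ are at most
\begin{equation}\label{eq:norms}
 \sup\tau^++\vartheta\sup|\tau'|\qquad\text{and}\qquad
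 \sup\Bigl(\tau^++\frac{\vartheta|\tau_o|+\tau^+\int|\phi|\,d|\nu|(\phi)}{|\sin\theta|}\Bigr).
\end{equation}
By the Riesz--Thorin theorem, (i) holds if both are at most $B(1+C\eta)$. The function $\sigma_n$ is real, so \eqref{eq:ratio} gives $\sigma_n^+=\max\{|\sigma_n|,|\sigma_{-n}|\}\le B$.

\smallskip\noindent\textbf{Case 1: $\eps\le\eps_0$, a small absolute constant.}
Here $B=1$, $n=k-1$ and $\tilde g=q$. Take $\tau=\sigma_n$, and let $\nu$ be the unit mass at $0$. By \eqref{eq:small}, $|\tau-1|\le C\eps$ for $|\Im\theta|\le2$. Hence $|\tau'|\le C\eps$ and $|\tau_o|\le C\eps|\sin\theta|$, which gives (i) and (iv). For $|r-n|\le L$, \eqref{eq:harm} and \eqref{eq:A} give $\wh{g^*}(r)=\wh q(r)+O(\eps Y^{-45})$. This proves (iii) and controls the terms $r\le n+L$ of (ii).

For $r>n$ we have $\wh g(r)=-\sum_{l=2}^ke_l(\mathcal J^l\wh g)(r)$. Here $|e_l|\le2(k\sqrt\eps)^l$ by Cauchy's estimate, and row $r$ of $\mathcal J^l$ has $\ell^1$ norm at most $(r-l)!/r!\le(e/k)^l$. Since $g$ is entire, $W=\sup_{r\ge0}|\wh g(r)|e^{(r-n)_+}$ is finite. We obtain $|\wh g(r)|e^{r-n}\le C\eps W$ for $r>n$, and so $W\le\log k$. The Fourier coefficients of $\tau-1$ are $O(\eps e^{-2|j|})$. Therefore $|\wh{g^*}(r)|\le C\eps e^{n-r}\log k$ for $r>n$, which completes (ii).

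\smallskip\noindent\textbf{Case 2: $\eps>\eps_0$.}
Now we also damp $g$ near $\pm1$ and average it. Let $\beta=Y^{-7}$ and
\[
 \Psi(z)=\exp\bigl(-\beta(1-z^2)^{-1/2}\bigr)=\sum_{j\ge0}\psi_jz^j,\qquad\tau(\theta)=\sigma_n(\theta)\Psi(e^{-i\theta}).
\]
On the unit circle $|\arg(1-z^2)^{-1/2}|\le\pi/4$. Hence $v=-\log|\Psi|$ satisfies $v\ge\frac12\beta|\sin\theta|^{-1/2}$, and
\begin{equation}\label{eq:damp}
 \tau^+\le B(|\Re\Psi|+|\Im\Psi|)\le Be^{-v}(1+v)\le B\min\{1,C\beta^{-2}|\sin\theta|\}.
\end{equation}
The $L^1$ norm of $\Psi-1$ on the circle is $O(\beta)$, and the $l$-th derivative of $\Psi(e^{i\theta})$ is $O_l(\beta^{-2l})$. Consequently
\begin{equation}\label{eq:psi}
 |\psi_0-1|+\sup_{j\ge1}|\psi_j|\le C\beta,\qquad\sum_{j>Y^{15}}|\psi_j|\le\frac1k,\qquad\sum_j|\psi_j|\le CY^8.
\end{equation}

Let $K_l$ be the Fej\'er kernel with coefficients $(1-|r|/l)_+$, let $H=\lceil Y^6\rceil$, and put
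\[
 d\nu=K_L(\theta)\,\frac{K_H(n\theta)-K_H(n\theta+\pi)}2\,\frac{d\theta}{2\pi}.
\]
Its Fourier coefficient at $an+j$ is $(1-|a|/H)(1-|j|/L)$ for odd $|a|<H$ and $|j|<L$. All other coefficients vanish. Changing the minus sign to a plus gives a probability measure that dominates $|\nu|$. Since $K_L\le C\min\{L,1/(L\theta^2)\}$, this shows that $\int|\phi|\,d|\nu|\le C\log k/L$.

For $a\ge3$, the functions $\sigma_n$ and $\sigma_{\pm n}/\sigma_{an}$ are bounded by $B$ on $\R$, by \eqref{eq:ratio}. They are analytic and bounded by $e^{CZ}$ for $|\Im\theta|\le1$, because there each factor $1-w$ of $\sigma_{an}$ has $|w|\le0.6$ and $|(1-w)e^w|\ge e^{-C|w|^2}$. By the three-lines theorem they are bounded by $CB$ for $|\Im\theta|\le1/Z$. In particular $|\tau'|\le CBY^{14}$. Now \eqref{eq:norms} and \eqref{eq:damp} give (i), and (iv) is immediate.

The Fourier coefficients of $\sigma_{\pm n}/\sigma_{an}$ are $O(Be^{-|j|/Z})$. With \eqref{eq:harm}, this gives $\wh{\sigma_{\pm n}g}(r)=O(B^2Y^{-41})$ for odd $a\ge3$ and $|r-an|\le2L$. By \eqref{eq:harm}, \eqref{eq:A} and \eqref{eq:psi},
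\[
 \wh{\mathcal A_\tau g}(r)=
 \begin{cases}
 \sum_j\psi_j\wh q(r+j)+O(BY^{-37}),&|r-n|\le L,\\
 O(B^2Y^{-33}),&|r-an|\le L,\ a\ge3\text{ odd}.
 \end{cases}
\]
Only $O(HL)=O(Y^{25})$ coefficients of $\nu$ are nonzero, so (ii) holds. Finally, $|\wh q(r)|\le CB\log k$ for $r\ge n-L$, by \eqref{eq:harm}. So the left side of (iii) is at most $CB\log k\,(1/H+j/L+\beta(j+1))$, as required.
\end{proof}

\subsection{Reconstructing the signal}
Let $\mathcal U$ be the Volterra operator on $C[1,x]$ with Laplace multiplier $1/\Theta$. Then $g=\mathcal U(q+h)$. Write $\phi_l$ for the value at $x$ of $\mathcal U\bigl((t-1)^l/l!\bigr)$.

\begin{lemma}\label{lem:recon}
With $\zeta:=B^{-2}(1+m'+SY^{-4})^{-1/4}$, we have $|g(x)|\le\zeta\,[q]_x+\eps e^{0.8k\xi}$.
\end{lemma}
\begin{proof}
Let $l_0=k\min\{\xi,1\}/10$. We first show that
\begin{equation}\label{eq:phi}
 |\phi_l|\le\zeta\,\delta^l/l!\qquad(l_0\le l\le n).
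\end{equation}
Put $a=l/\delta$ and $\gamma=m'+k^2S/a^2$. Since $\kappa/10\le a\le k/\delta$, \eqref{eq:few} gives $m'+SY^{-4}\le\gamma\le CZ$. If $m'>0$, then $\sinh\xi>36$ and $a\le1.1\kappa$, so each intermediate factor of $\Theta(a)$ has modulus at least $32$. In all cases
\[
 |\Theta(a)|\ge32^{m'}(1+k^2S/a^2)^{1/2}\ge B^2(1+\gamma)^{1/2}.
\]
Let $s=a(1+iv)$ with $v$ real. Because the central frequencies sum to zero, their part of $\Theta'/\Theta$ is $\sum s_j^2/(s^2(s-s_j))$. It contributes at most $k^2S/(a^2(1+v^2))$ to $|\partial_v\log\Theta|$. Each intermediate factor contributes at most $2$ to this derivative, and a factor at most $(1+|v|)^2$ to $|\Theta(a)/\Theta(s)|$. Hence
\[
 |\Theta(a)/\Theta(s)-1|\le2\gamma|v|(1+|v|)^{2\gamma}.
\]
Laplace inversion on $\Re s=a$, together with $\gamma^2\le l$ and Stirling's formula, gives
\[
 \Bigl|\Theta(a)\phi_l-\frac{\delta^l}{l!}\Bigr|
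 \le\frac{e^l}{\pi a^l}\int_0^\infty\frac{2\gamma v(1+v)^{2\gamma}}{(1+v^2)^{(l+1)/2}}\,dv\le\frac{C\gamma}{\sqrt l}\cdot\frac{\delta^l}{l!}.
\]
Since $1+C\gamma/\sqrt l\le(1+\gamma)^{1/4}$ in our range, \eqref{eq:phi} follows.

For the remaining terms we use $\|\mathcal U-\mathrm{Id}\|\le\eps e^{k\xi/100}$. To see this, let $\Theta_0$ be the central part of $\Theta$. On $\Re s=\kappa/1000$, each central $w=s_j/s$ satisfies $|\log(1-w)+w|\le C|w|^2$, because $|\lambda_j|\le40\kappa$. So $|1/\Theta_0-1|\le e^{CZ}k^2S/|s|^2$ there. The inverse transform of $1/\Theta_0-1$ therefore has $L^1[0,\delta]$ norm at most $S\exp(CZ+2\xi+k\xi/1000)$. Each intermediate factor $1+s_j/(s-s_j)$ gives an operator of norm at most $1+1.1k\delta\le ke^\xi$. The bound follows from \eqref{eq:few} and $k\xi\ge k/Y$.

Let $q_{\rm low}$ consist of the Taylor terms of $q$ at $1$ with $l<l_0$. By \eqref{eq:low} and Lemma~\ref{lem:symbol}(a), $\|q\|_\infty+\|h\|_\infty\le e^{2k^{3/4}}$. For $x'=\cosh(\xi/2)$ we have $\delta/(x'-1)\le4e^{\xi/2}$, so Lemma~\ref{lem:poly} gives
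\[
 [q_{\rm low}]_x\le(4e^{\xi/2})^{l_0}\,T_n(x')\,\|q\|_\infty\le e^{0.7k\xi}.
\]
Also $|h|\le\eps e^{k\xi/100}$ on $[1,x]$, by \eqref{eq:zhang} for $\T_m$. Altogether,
\[
 |g(x)|\le\zeta\,[q-q_{\rm low}]_x+(1+\eps e^{k\xi/100})\bigl([q_{\rm low}]_x+\eps e^{k\xi/100}\bigr).
\]
Since $0\le1-\zeta\le\eps$, the lemma follows.
\end{proof}

\subsection{Proofs of the upper bounds}
\begin{proof}[Proof of Proposition~\ref{prop:outer}]
Lemmas~\ref{lem:transfer}, \ref{lem:recon} and~\ref{lem:poly} give
\[
 \frac{|g(x)|}{M^\circ_{k,p}(x)}\le x^{-m}(1+m'+SY^{-4})^{-1/4}+C\eta\le1-c\eps Y^{-4}+C\eps Y^{-5}\log k<1.
\]
This contradicts our assumption on $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The case $k=1$ is trivial. By Proposition~\ref{prop:outer}, it remains to treat each fixed $k\ge2$ for all large $x$, uniformly in $p$. In this proof constants may depend on $k$.

Suppose that $\|g\|_p=1$ and $|g(x)|\ge M^\circ_{k,p}(x)\ge cx^{k-1}$. We have $\kappa\asymp1/x$. The first bound of Proposition~\ref{prop:rough} and \eqref{eq:V1} force all frequencies into an interval of length $C/x$. Translate so that they sum to zero, and put $S=\sum\lambda_j^2\le C/x^2$. Then $q=\prod_j(1-\lambda_jI)g$ lies in $\Pol_{k-1}$, and $\|q-g\|_\infty\le CS$.

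With $\Theta=\prod_j(1-s_j/s)$ we have $g(x)=\sum_lq^{(l)}(1)\phi_l$. Expanding $1/\Theta$ in powers of $1/s$ gives $\phi_l=(1+O(S\delta^2))\delta^l/l!$. By the Hermite--Genocchi formula,
\[
 \phi_{k-1}=\frac{\delta^{k-1}}{(k-1)!}\,\mathbb E\exp\Bigl(i\delta\sum_j\tau_j\lambda_j\Bigr),
\]
where $\tau$ is uniform on the probability simplex. This is the characteristic function of a density with nonsingular covariance on the hyperplane $\sum\tau_j=1$, evaluated in a bounded set. So the expectation has modulus at most $1-cS\delta^2$. For large $x$, Lemma~\ref{lem:poly} gives the contradiction
\[
 |g(x)|\le(1-cS\delta^2)(1+CS)M^\circ_{k,p}(x)+CS\delta^2x^{k-2}<M^\circ_{k,p}(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The lower bound in \eqref{eq:two} is in Lemma~\ref{lem:poly}. For the upper bounds, let $k$ be large. If $\delta\le k^{-1/100}$, use Proposition~\ref{prop:inner} with $N\le\|g\|_2$ and $N\le\sqrt{\delta+1/k}\,\|g\|_\infty$. Otherwise use Proposition~\ref{prop:outer} and Lemma~\ref{lem:poly}. For bounded $k$, use \eqref{eq:zhang} when $\delta\le1$ and Proposition~\ref{prop:rough} when $\delta>1$.
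\end{proof}

\section{Proof of the lower bound}\label{sec:lower}
For $0<\delta\le1$ and $J\ge1$, put
\[
 L:=\lceil6/\delta\rceil,\qquad E(J):=J^{-1/2}\min\Bigl\{\sqrt{\log L},\ 1+\frac{\log L}{\log2J}\Bigr\}.
\]
By Fact~\ref{f:power}, there are at most $J$ unimodular numbers whose $l$-th powers have average $O(E(J))$ for $0<|l|\le L$. We use them to approximate a localized function by a sparse sum.

\begin{lemma}[Sparse approximation]\label{lem:approx}
Let $u\ge1$ and $1\le J\le1/\delta$. Suppose that $f\in C^3(\R)$ satisfies
\[
 |f(t)|+(\delta/u)^3|f'''(t)|\le C(1+|t-1|/\delta)^{-2}.
\]
Then there is a Fourier sum $h$ with $O(Ju)$ real frequencies such that $|h-f|\le CE(J)$ on $[-2,2]$.
\end{lemma}
\begin{proof}
A smooth dyadic partition of the frequency axis gives $f=\sum_{j\ge0}f_j$, where $\F f_j$ is supported in $|\lambda|\le2^{j+1}u/\delta$ and $|f_j(t)|\le C8^{-j}(1+|t-1|/\delta)^{-2}$. Discarding the terms with $4^j>J$ costs $O(J^{-3/2})$.

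For $|z|=1$, Poisson summation shows that $\sum_{l\in\mathbb Z}z^lf_j(t+l\delta)$ is a Fourier sum with $O(2^ju)$ frequencies. Average it over the numbers $z$ chosen for the parameter $J4^{-j}$. The result has $O(2^{-j}Ju)$ frequencies, and its $l=0$ term is $f_j$. On $[-2,2]$ the other terms total at most $C8^{-j}(E(J4^{-j})+1/L)$. Since $E(J4^{-j})\le C(1+j)2^jE(J)$ and $1/L\le E(J)$, we can sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $M_{k,\infty}\ge T_{k-1}$, we may assume that $k$ is large and that $E(J)$ is smaller than a suitable absolute constant for the $J$ chosen below. Let $u=k\sqrt\delta$, and let $u_0$ be a large absolute constant. We prove that
\begin{equation}\label{eq:lower}
 M_{k,\infty}(x)\ge c\,T_{k-1}(x)/E(J)\qquad\text{for some }J\asymp\min\{k,1/(k\delta)\}.
\end{equation}
This implies the theorem, because $\log L=O_A(\log k)$.

If $u\le u_0$, then $T_{k-1}(x)\le C$. Let $f$ be a fixed smooth bump, rescaled to $[1,1+2\delta]$, with $f(x)=1$. Apply Lemma~\ref{lem:approx} with $1$ in place of $u$ and with $J=ck$. It gives $h\in\T_k$ with $\|h\|_\infty\le CE(J)$ and $|h(x)|\ge1/2$.

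Now let $u>u_0$ and $J=1/(k\delta)$. Reserve $m=\lceil CJu\rceil=O(\delta^{-1/2})$ frequencies for Lemma~\ref{lem:approx}. Put $n=k-1-m$ and $d=2\lceil\delta^{-1/2}\rceil$. For large $u_0$ we have $n\ge k/2\ge8d$. Define $q\in\Pol_n$ by
\[
 \Omega(z)=\frac{(1-z^d)^8}{d^4(1-z)^4},\qquad
 q(\cos\theta)=e^{-in\theta}\Omega(e^{i\theta})+e^{in\theta}\Omega(e^{-i\theta}).
\]
At $\theta=i\xi$ both terms are positive. Since $d\xi\asymp1$ and $m\xi\le C$, we get $q(x)\ge ce^{n\xi}\ge cT_{k-1}(x)$.

Let $t=\cos\theta$ with $0\le\theta\le\pi$, and put $\rho=\sin\theta+1/n$. Every point of the disc of radius $\rho/n$ about $t$ has the form $\cos\theta'$ with $|\theta'-\theta|\le C/n$. As $d$ is even, $|q|\le C\min\{1,d\rho\}^4(1+d\theta)^{-4}$ on this disc. Cauchy's estimates give
\[
 |q^{(l)}(t)|\le C(nd)^l(1+(1-t)/\delta)^{-2}\qquad(0\le l\le3),
\]
and $nd\asymp u/\delta$. Extend $q|_{[-1,1]}$ to $\R$ by its cubic Taylor polynomials at $\pm1$, cut off smoothly at distance $\delta/u$. The extension $f$ satisfies the hypothesis of Lemma~\ref{lem:approx}. We obtain $h\in\T_m$ with $\|q-h\|_\infty\le CE(J)$ and $|h(x)|\le C$. For large $u_0$ this gives $|(q-h)(x)|\ge cT_{k-1}(x)$. Finally, $q-h$ is a locally uniform limit of elements of $\T_k$, so \eqref{eq:lower} holds.
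\end{proof}

\end{document}
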